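\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hu}{\widehat u}

\begin{document}

\title[A single energy for the 2D anisotropic Navier--Stokes equations]
{A Single-Energy Proof of Stability and Decay for the 2D Navier--Stokes
Equations with Fractional Horizontal Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A planar incompressible fluid that is damped in one direction only has no
obvious mechanism for keeping its higher Sobolev norms bounded. For the
dissipation $\Lambda_1^{2s}u$ with $\frac34<s<1$, Shen, Wu and Zhu
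[arXiv:2611.03224] proved small-data stability and decay without spatial
weights, using a hierarchy of six energy functionals. We give a short,
self-contained proof of their theorem. One time-dependent Fourier weight
encodes all six bounds, and the corresponding energy satisfies a Riccati
inequality with an integrable coefficient. The nonlinear estimates use only
pointwise bounds on symbols and the Cauchy--Schwarz inequality. The proof
also covers a larger range of exponents and requires fewer derivatives.
\end{abstract}

\maketitle

\section{Introduction}

When a flow has very different horizontal and vertical scales, viscosity may
be effective in only one direction. A basic model of this situation is the
Cauchy problem
\begin{equation}\label{INS}
\begin{cases}
\partial_t u+\nu\Lambda_1^{2s}u+u\cdot\nabla u=-\nabla p,
\qquad (t,x)\in\R^+\times\R^2,\\
\nabla\cdot u=0,\\
u|_{t=0}=u_0,
\end{cases}
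\end{equation}
for a velocity $u=(u_1,u_2)$ and a pressure $p$. Here $\nu>0$, and
$\Lambda_1^{2s}$ is the Fourier multiplier with symbol $|\xi_1|^{2s}$.

The two classical neighbours of \eqref{INS} behave in opposite ways. Smooth
Euler flows can develop unbounded vorticity gradients \cite{KS,CJ}, while
flows with full Laplacian viscosity and suitably localized data decay at
algebraic rates \cite{S,W}. For \eqref{INS} with $s=1$, stability was proved
on $\mathbb T\times\R$ by Dong, Wu, Xu and Zhu \cite{DWXZ}. On $\R^2$, Paicu
and Zhu \cite{PZ} proved it for reflection-symmetric data with weighted
vorticity. For horizontal viscosity in three dimensions, see Ji, Wu and Yang
\cite{JWY} and Xu and Zhang \cite{XZ}. The latter paper shows that
incompressibility makes the vertical velocity decay faster than the
horizontal one.

The fractional problem on $\R^2$ was studied by Wang, Wu and Zhu \cite{WWZ}.
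They showed that smallness in $H^k$ is enough when $s\le\frac34$. For larger
$s$ they coupled the $H^k$ estimate to the decay coming from negative
horizontal derivatives and to the faster decay of $u_2$. To reach
$\frac{11}{12}\le s<1$ they also used weights in $x_2$. Shen, Wu and Zhu
\cite{SWZ} then treated all $\frac34<s<1$ without spatial weights, by
propagating the norm of $\Lambda_1^{-\sigma_1-1}\Lambda^\sigma u_2$. Their
proof consists of five coupled a priori estimates for six functionals. It
relies on a separate equation for $u_2$, on fractional product laws, and on
interpolation exponents chosen term by term.

The purpose of this paper is to give a simpler proof of the theorem of
\cite{SWZ}. It rests on two observations.

\begin{enumerate}
\item[$\bullet$] \textit{The six functionals form one norm.}
Incompressibility gives $|\hu_2|=|\xi_1||\hu|/|\xi|$. Hence every norm of
$u_2$ in the theorem is a norm of $u$ with a scalar Fourier weight. The sum
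of all the norms is equivalent to a single energy
$E=\|M(t,\xi)\hu\|_{L^2}^2$, with dissipation
$D=\||\xi_1|^sM\hu\|_{L^2}^2$. Since $M$ is scalar, the pressure drops out.
The growth of $M$ in time is absorbed by the viscosity at each frequency.

\item[$\bullet$] \textit{One dissipative factor is enough.}
The same identity bounds the symbol of the transport term:
\[
|\xi\cdot\hu(\eta)|\le|\xi|
\Big(\frac{|\xi_1|^s}{|\xi|^s}+\frac{|\eta_1|^s}{|\eta|^s}\Big)|\hu(\eta)|.
\]
So each cubic term has one factor that carries $\Lambda_1^s$, and no
fractional Leibniz rule is needed to find it. We do not look for a second
one. The size of $M$ supplies a power of $t$ instead, and we arrive at
\[
E'+\nu D\lesssim(1+t)^{-\frac{\gamma}{2s}}E\,D^{\frac12}
\qquad\text{for some }\gamma>s.
\]
The coefficient is square integrable, which closes the estimate for small
data.
\end{enumerate}

We prove the following statement.

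\begin{theorem}\label{thm1.1}
Let $\nu>0$, and let the real numbers $s,\sigma_1,\sigma,k$ satisfy
\begin{equation}\label{par}
\frac12<s<1,\qquad
\sigma_1,\sigma\in\Big(s-\frac12,\frac12\Big),\qquad
k>1+\frac{1+\sigma_1}{\sigma_1+\frac12-s}.
\end{equation}
There is $\epsilon_0>0$ with the following property. If
$0<\epsilon\le\epsilon_0$ and $u_0\in H^k(\R^2)$ is a divergence-free field
with
\begin{equation}\label{initial}
\|u_0\|_{H^k}+\|\Lambda_1^{-\sigma_1}u_0\|_{L^2}
+\|\Lambda_1^{-\sigma_1-1}\Lambda^\sigma u_{2,0}\|_{L^2}\le\epsilon,
\end{equation}
then \eqref{INS} has a unique global solution
$u\in C([0,\infty);H^k(\R^2))$, and
\begin{equation}\label{stab}
\sup_{t\ge0}\|u(t)\|_{H^k}^2
+\int_0^\infty\|\Lambda_1^su(t)\|_{H^k}^2\dd t\lesssim\epsilon^2.
\end{equation}
Moreover,
\begin{equation}\label{decay}
\sup_{t\ge0}\,(1+t)^\beta\|f(t)\|_{L^2}^2
+\int_0^\infty(1+t)^\beta\|\Lambda_1^sf(t)\|_{L^2}^2\dd t\lesssim\epsilon^2
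\end{equation}
for each of the following five pairs $(f,\beta)$:
\begin{gather*}
\big(\Lambda_1^{-\sigma_1}u,\,0\big),\qquad
\Big(u,\,\frac{\sigma_1}{s}\Big),\qquad
\Big(\partial_1u,\,\frac{\sigma_1+1}{s}\Big),\\
\big(\Lambda_1^{-\sigma_1-1}\Lambda^\sigma u_2,\,0\big),\qquad
\Big(\Lambda^\sigma u_2,\,\frac{\sigma_1+1}{s}\Big).
\end{gather*}
\end{theorem}

\begin{remark}
Theorem \ref{thm1.1} contains \cite[Theorem 1.1]{SWZ}. That result draws the
same conclusions from \eqref{initial} when $\frac34<s<2\sigma_1$,
$\sigma_1<\sigma<\frac12$, and $k$ is an integer with
\[
k>\max\left\{
\frac{\frac{11}4+7\sigma_1-4\sigma+\sigma_1(2\sigma_1+\sigma)}{1-2\sigma_1},\,
\frac{3\sigma-\sigma_1-4\sigma_1^2}{2(\sigma-\sigma_1)}\right\}.
\]
These conditions imply \eqref{par}. Indeed, they give $s<1$ and
$\sigma_1+\frac12-s>\frac12-\sigma_1>0$, so that
$s-\frac12<\sigma_1<\sigma$. Since $\sigma_1>\frac38$, the first numerator
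exceeds $\frac{11}4+\frac{21}8-2>3$. Therefore
\[
k>\frac3{1-2\sigma_1}=1+\frac{1+\sigma_1}{\frac12-\sigma_1}
>1+\frac{1+\sigma_1}{\sigma_1+\frac12-s}.
\]
\end{remark}

Several ingredients come from earlier work. The norms in Theorem
\ref{thm1.1} are those of \cite{SWZ}. Recovering a lost derivative by
interpolation with $H^k$ is common to \cite{WWZ,SWZ}, and the restriction
$s<\sigma_1+\frac12$ already appears in the weighted theorem of \cite{WWZ}.
A square-integrable decay rate also closes the Sobolev estimate in
\cite{PZ}. The energy method with negative Sobolev norms is due to Guo and
Wang \cite{GW}. Our weight may be viewed as a smooth form of Schonbek's
Fourier splitting \cite{S}, and multipliers that grow polynomially in time
are used in a similar way for Couette flow in \cite{AB,LLZ}. What is new here
is the reduction of the whole theorem to one energy and two elementary
trilinear bounds.

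\medskip
\noindent\textbf{Notations.}
We use the unitary Fourier transform, so that
$\widehat{fg}=\frac1{2\pi}\widehat f*\widehat g$ on $\R^2$. The operators
$\Lambda^l$ and $\Lambda_1^l$ have symbols $|\xi|^l$ and $|\xi_1|^l$. We put
$\jb{y}=(1+|y|^2)^{1/2}$ and $\|f\|_{H^k}=\|\jb\xi^k\widehat f\|_{L^2}$, and
we write $(\cdot,\cdot)$ for the $L^2$ inner product. Velocity fields are
real. The constants in $\lesssim$ and $\approx$ depend only on
$\nu,s,\sigma_1,\sigma,k$, and \eqref{par} is assumed throughout. The three
frequencies in a trilinear expression are always related by
\[
\xi=\eta+\zeta,
\]
and $\iint$ means integration in $(\xi,\eta)\in\R^2\times\R^2$.

Section \ref{pre} contains three elementary lemmas. In Section \ref{proof} we
define the energy, estimate the nonlinearity and prove Theorem \ref{thm1.1}.

\section{Preliminaries}\label{pre}

We need only one product estimate. It is a standard combination of the
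Cauchy--Schwarz inequality with a tensor product argument; compare
\cite[Section 3]{T}.

\begin{lemma}\label{lem:CS}
Let $g,h\in L^2(\R)$ and $F,G,H\in L^2(\R^2)$ be nonnegative. Let $y$ be any
one of $\xi_1,\eta_1,\zeta_1$, and let $z$ be any one of
$\xi_2,\eta_2,\zeta_2$. Then
\[
\iint g(y)h(z)F(\xi)G(\eta)H(\zeta)
\le\|g\|_{L^2}\|h\|_{L^2}\|F\|_{L^2}\|G\|_{L^2}\|H\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $a,b,c\in L^2(\R)$ be nonnegative. We claim that
\[
\int_{\R^2}g(y)a(\xi_1)b(\eta_1)c(\zeta_1)\dd\xi_1\dd\eta_1
\le\|g\|_{L^2}\|a\|_{L^2}\|b\|_{L^2}\|c\|_{L^2}.
\]
To see this, fix $y$ and apply the Cauchy--Schwarz inequality to the two
factors whose argument is not $y$. Then apply it in $y$ to the other two.
Now use the claim in the horizontal variables, with the vertical ones fixed.
Use it once more in the vertical variables, for $h$ and the horizontal $L^2$
norms of $F$, $G$ and $H$.
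\end{proof}

The next lemma records how incompressibility produces a horizontal
derivative.

\begin{lemma}\label{lem:div}
Let $u\in L^2(\R^2)$ be divergence-free. For almost every $\eta$ and every
$q\in\R^2\setminus\{0\}$,
\begin{gather}
|\hu_2(\eta)|=\frac{|\eta_1|}{|\eta|}\,|\hu(\eta)|,\label{u2}\\
|q\cdot\hu(\eta)|\le|q|
\Big(\frac{|q_1|^s}{|q|^s}+\frac{|\eta_1|^s}{|\eta|^s}\Big)|\hu(\eta)|.
\label{null}
\end{gather}
\end{lemma}

\begin{proof}
From $\eta_1\hu_1=-\eta_2\hu_2$ we get $\eta_1^2|\hu|^2=|\eta|^2|\hu_2|^2$,
which is \eqref{u2}. Hence
\[
|q\cdot\hu(\eta)|\le|q_1||\hu(\eta)|+|q||\hu_2(\eta)|
=|q|\Big(\frac{|q_1|}{|q|}+\frac{|\eta_1|}{|\eta|}\Big)|\hu(\eta)|.
\]
Since $r\le r^s$ for $0\le r\le1$, this gives \eqref{null}.
\end{proof}

Inserting \eqref{null} into the usual commutator argument (cf.\ \cite{KP})
gives the following bound. The truncation parameter $R$ will be useful for
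proving continuity in time.

\begin{lemma}\label{lem:comm}
For $R\ge1$, let $A_R$ be the multiplier with symbol
$m(\xi)=\min\{\jb\xi^k,R\}$. If $u\in H^k(\R^2)$ is divergence-free, then
$|(A_R(u\cdot\nabla u),A_Ru)|\lesssim N$ uniformly in $R$, where
\begin{equation}\label{defN}
N=\iint\big(|\eta_1|^s+|\zeta_1|^s\big)\,
\jb\eta|\hu(\eta)|\;\jb\zeta^k|\hu(\zeta)|\;\jb\xi^k|\hu(\xi)|.
\end{equation}
\end{lemma}

\begin{proof}
Since $(u\cdot\nabla A_Ru,A_Ru)=0$, Plancherel's theorem gives
\[
|(A_R(u\cdot\nabla u),A_Ru)|\le
\iint|m(\xi)-m(\zeta)|\,|\zeta\cdot\hu(\eta)|\,|\hu(\zeta)|\,
\jb\xi^k|\hu(\xi)|.
\]
By the mean value theorem,
\[
|m(\xi)-m(\zeta)|\le|\jb\xi^k-\jb\zeta^k|
\lesssim|\eta|\big(\jb\eta^{k-1}+\jb\zeta^{k-1}\big).
\]
By \eqref{null} with $q=\zeta$,
\[
|\eta|\,|\zeta\cdot\hu(\eta)|
\le\jb\eta\jb\zeta\big(|\eta_1|^s+|\zeta_1|^s\big)|\hu(\eta)|.
\]
The contribution of $\jb\zeta^{k-1}$ is thus at most a constant times $N$.
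So is that of $\jb\eta^{k-1}$, after exchanging $\eta$ and $\zeta$.
\end{proof}

\section{Energy Estimate and Proof of the Main Result}\label{proof}

\subsection{Construction of the energy}

We introduce a horizontal diffusion length $L$ and two weights:
\begin{gather*}
L=L(t)=\Big(1+\frac{\nu t}3\Big)^{\frac1{2s}},\\
w(t,\xi)=|\xi_1|^{-\sigma_1}\big(1+|L\xi_1|^{2s}\big)^{\frac{1+\sigma_1}{2s}},
\qquad
\rho(\xi)=\max\{1,|\xi|^{\sigma-1}\}.
\end{gather*}
For a divergence-free field $u$ and a time $t\ge0$, set
\begin{equation}\label{defE}
M=\big(\rho^2w^2+\jb\xi^{2k}\big)^{\frac12},\qquad
E=\|M\hu\|_{L^2}^2,\qquad
D=\big\||\xi_1|^sM\hu\big\|_{L^2}^2.
\end{equation}
Considering $|L\xi_1|\le1$ and $|L\xi_1|\ge1$ separately, we see that
\begin{equation}\label{w}
w\approx L^{\sigma_1}\big(|L\xi_1|^{-\sigma_1}+|L\xi_1|\big)
\gtrsim L^{\sigma_1}\jb{L\xi_1}.
\end{equation}
Also $L^{2s}\approx1+t$, and
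$\rho|\hu|\approx|\hu|+|\xi_1|^{-1}|\xi|^\sigma|\hu_2|$ by \eqref{u2}.
Consequently,
\begin{equation}\label{equiv}
\begin{aligned}
E\approx{}&\|u\|_{H^k}^2+\|\Lambda_1^{-\sigma_1}u\|_{L^2}^2
+(1+t)^{\frac{\sigma_1}s}\|u\|_{L^2}^2
+(1+t)^{\frac{\sigma_1+1}s}\|\partial_1u\|_{L^2}^2\\
&+\|\Lambda_1^{-\sigma_1-1}\Lambda^\sigma u_2\|_{L^2}^2
+(1+t)^{\frac{\sigma_1+1}s}\|\Lambda^\sigma u_2\|_{L^2}^2.
\end{aligned}
\end{equation}
The same equivalence holds for $D$, with $\Lambda_1^su$ in place of $u$.
Thus \eqref{initial} gives $E(0)\le C_0\epsilon^2$, and all the bounds in
\eqref{stab} and \eqref{decay} follow from
\begin{equation}\label{goal}
\sup_{t\ge0}E(t)+\int_0^\infty D(t)\dd t\lesssim\epsilon^2.
\end{equation}

Only one auxiliary exponent is needed, namely
\[
\gamma=\sigma_1+\frac12-\frac{1+\sigma_1}{k-1}.
\]
The condition on $k$ in \eqref{par} says that $\gamma>s$. It also gives
$k>1+\frac{1+\sigma_1}{\sigma_1}>4$.

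\begin{lemma}\label{lem:weight}
We have $\partial_t(M^2)\le\nu|\xi_1|^{2s}M^2$. Moreover, $W=M/\rho$
satisfies
\begin{align}
W&\gtrsim L^{\gamma-\frac12}\jb{L\xi_1}\jb\xi,\label{W1}\\
W&\gtrsim L^{\gamma-\frac12}\jb{L\xi_1}^{1-\frac2k}\jb\xi^2.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
Since $1+\sigma_1<3s$, the first assertion follows from
\[
\frac{\partial_t(w^2)}{w^2}
=\frac{1+\sigma_1}{3s}\cdot\frac{\nu|\xi_1|^{2s}}{1+|L\xi_1|^{2s}}
\le\nu|\xi_1|^{2s}.
\]
Next, $W\ge w\gtrsim1$ everywhere, and $W=M\ge\jb\xi^k$ when $|\xi|\ge1$.
Hence $W\gtrsim\jb\xi^k$ everywhere. Together with \eqref{w}, this yields
\[
W\gtrsim\big(L^{\sigma_1}\jb{L\xi_1}\big)^{1-\theta}\jb\xi^{k\theta},
\qquad0\le\theta\le1.
\]
For \eqref{W1}, take $\theta=\frac1{k-1}$, so that $k\theta=1+\theta$, and
use $\jb\xi^\theta\ge L^{-\theta}\jb{L\xi_1}^\theta$. For \eqref{W2}, take
$\theta=\frac2k$ and use $\frac{2\sigma_1}k\le\frac{1+\sigma_1}{k-1}$ and
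$L\ge1$.
\end{proof}

\subsection{\textit{A priori} estimates}

In this subsection the time is fixed, and $u$ is any divergence-free field
for which $E$ and $D$ are finite. We write
\[
U=M|\hu|,\qquad V=|\xi_1|^sU,
\]
so that $\|U\|_{L^2}^2=E$, $\|V\|_{L^2}^2=D$ and $|\hu|\le\rho|\hu|=U/W$.
Each of the two summands of $M^2$ gives rise to one nonlinear term. We begin
with the lower-order one.

\begin{lemma}\label{lem:low}
We have
\[
J:=\int_{\R^2}\rho^2w^2\,|\widehat{u\cdot\nabla u}|\,|\hu|\dd\xi
\lesssim L^{-\gamma}E\,D^{\frac12}.
\]
\end{lemma}

\begin{proof}
Define two even functions on $\R$ by
\[
g(y)=\min\{|y|^{-\sigma_1},|y|^{-1}\},\qquad
h(z)=\min\{|z|^{\sigma-s},|z|^{-s}\}.
\]
Both belong to $L^2(\R)$, because $\sigma_1<\frac12$ and
$s-\sigma<\frac12<s$.

\smallskip
\noindent\textbf{Estimate of the symbol:}
Checking frequencies of modulus at most $1$ and at least $1$ separately, we
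find
\[
|\xi|^{1-s}\rho(\xi)\le\jb\xi h(|\xi|),\qquad
|\xi|\rho(\xi)\le\jb\xi,\qquad
|\eta|^{-s}\le\rho(\eta)h(|\eta|).
\]
The last inequality uses $\sigma<\frac12$. Since $\sigma<s$, the function $h$
decreases on $(0,\infty)$, so $h(|\xi|)\le h(\xi_2)$ and
$h(|\eta|)\le h(\eta_2)$. Thus \eqref{null} with $q=\xi$ gives
\[
\rho(\xi)|\xi\cdot\hu(\eta)|
\le\jb\xi\big(|\xi_1|^sh(\xi_2)+|\eta_1|^sh(\eta_2)\big)\rho(\eta)|\hu(\eta)|.
\]
Because $u\cdot\nabla u=\nabla\cdot(u\otimes u)$, we have
$|\widehat{u\cdot\nabla u}(\xi)|
\le\int|\xi\cdot\hu(\eta)||\hu(\zeta)|\dd\eta$.
Using also $\rho w|\hu|\le U$, we obtain
\begin{equation}\label{J1}
J\le\iint\frac{\jb\xi w(\xi)}{W(\eta)W(\zeta)}
\Big(h(\xi_2)V(\xi)U(\eta)+h(\eta_2)U(\xi)V(\eta)\Big)U(\zeta).
\end{equation}

\smallskip
\noindent\textbf{Estimate of the weights:}
Note that $\jb\xi\le2\max\{\jb\eta,\jb\zeta\}$. We apply \eqref{W1} at the
larger of the frequencies $\eta,\zeta$, and we apply $W\ge w$ and \eqref{w}
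at the smaller one. This gives
\[
\frac{\jb\xi}{W(\eta)W(\zeta)}
\lesssim\frac{L^{\frac12-\gamma-\sigma_1}}{\jb{L\eta_1}\jb{L\zeta_1}}.
\]
By \eqref{w} and $\xi_1=\eta_1+\zeta_1$,
\[
w(\xi)\lesssim L^{\sigma_1}\big(g(L\xi_1)+\jb{L\eta_1}+\jb{L\zeta_1}\big).
\]
We multiply these two bounds and use $\jb y^{-1}\le g(y)$ to get
\begin{equation}\label{J2}
\frac{\jb\xi w(\xi)}{W(\eta)W(\zeta)}
\lesssim L^{\frac12-\gamma}\big(g(L\xi_1)+g(L\eta_1)+g(L\zeta_1)\big).
\end{equation}
Once \eqref{J2} is inserted into \eqref{J1}, every term has the form treated
in Lemma \ref{lem:CS}. Since
$\|g(L\,\cdot)\|_{L^2}=L^{-\frac12}\|g\|_{L^2}$, we conclude that
$J\lesssim L^{-\gamma}\|U\|_{L^2}^2\|V\|_{L^2}$.
\end{proof}

The higher-order term obeys the same bound.

\begin{lemma}\label{lem:high}
The quantity $N$ in \eqref{defN} satisfies
$N\lesssim L^{-\gamma}E\,D^{\frac12}$.
\end{lemma}

\begin{proof}
We use $\jb\cdot^k|\hu|\le U$ at the frequencies $\xi$ and $\zeta$, and
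\eqref{W2} at $\eta$. This gives
\[
N\lesssim L^{\frac12-\gamma}\iint
\jb{L\eta_1}^{\frac2k-1}\jb{\eta_2}^{-1}
\big(V(\eta)U(\zeta)+U(\eta)V(\zeta)\big)U(\xi).
\]
As $k>4$, we have
$\|\jb{L\,\cdot}^{\frac2k-1}\|_{L^2(\R)}\lesssim L^{-\frac12}$. Lemma
\ref{lem:CS} now gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm1.1}}

We carry out the energy estimate on a Friedrichs approximation (see
\cite{BCD} for this standard device), so that all quantities are finite from
the start. Let $\mathbb P$ be the Leray projector. Let $P_n$ be $\mathbb P$
composed with the sharp Fourier cutoff to
\[
\Omega_n=\{\xi:\ |\xi_1|\ge1/n,\ |\xi|\le n\}.
\]
The problem
\begin{equation}\label{approx}
\partial_tu^n+\nu\Lambda_1^{2s}u^n+P_n(u^n\cdot\nabla u^n)=0,
\qquad u^n(0)=P_nu_0,
\end{equation}
is an ordinary differential equation in $P_nL^2$ with a bounded linear part
and a bounded quadratic part. Its solution is global, because
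$\|u^n\|_{L^2}$ does not increase. Let $E_n,D_n,J_n,N_n$ be the quantities
defined above, evaluated at $u^n$. The weight $M$ is continuous on
$[0,\infty)\times\Omega_n$, and so is $\partial_tM$. Hence $E_n$ is of class
$C^1$. Also $E_n(0)\le C_0\epsilon^2$.

\smallskip
\noindent\textbf{The uniform bound:}
The projection $P_n$ is self-adjoint, commutes with scalar multipliers and
fixes $u^n$. Therefore
\[
E_n'+2\nu D_n=\int\partial_t(M^2)|\widehat{u^n}|^2\dd\xi
-2\operatorname{Re}\int M^2\,\widehat{u^n\cdot\nabla u^n}\cdot
\overline{\widehat{u^n}}\dd\xi.
\]
The first integral is at most $\nu D_n$ by Lemma \ref{lem:weight}. In the
second, the part $\rho^2w^2$ of $M^2$ contributes at most $J_n$ in modulus.
The part $\jb\xi^{2k}$ contributes at most $CN_n$, by Lemma \ref{lem:comm}
with $R=\jb n^k$. Lemmas \ref{lem:low} and \ref{lem:high} thus give
$E_n'+\nu D_n\le CL^{-\gamma}E_nD_n^{1/2}$, and so
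\begin{equation}\label{riccati}
E_n'+\frac\nu2D_n\le C_1L^{-2\gamma}E_n^2.
\end{equation}
Since $\gamma>s$, the constant
\[
K=C_1\int_0^\infty L^{-2\gamma}\dd t
=C_1\int_0^\infty\Big(1+\frac{\nu t}3\Big)^{-\frac\gamma s}\dd t
\]
is finite. Choose $\epsilon_0$ with $8KC_0\epsilon_0^2\le1$. If
$E_n\le2C_0\epsilon^2$ on $[0,t]$, then \eqref{riccati} yields
\begin{equation}\label{uniform}
E_n(t)+\frac\nu2\int_0^tD_n\dd\tau
\le C_0\epsilon^2+4KC_0^2\epsilon^4\le\frac32C_0\epsilon^2.
\end{equation}
By continuity, \eqref{uniform} holds for all $t\ge0$ and all $n$.

\smallskip
\noindent\textbf{Passage to the limit:}
By \eqref{uniform} and \eqref{approx}, $u^n$ is bounded in
$L^\infty(0,\infty;H^k)$ and $\partial_tu^n$ is bounded in
$L^\infty(0,\infty;L^2)$. By the theorems of Rellich and Arzel\`a--Ascoli, a
subsequence converges to some $u$ in $C([0,T];L^2_{\mathrm{loc}})$ for every
$T$. For each $t$, the uniform bounds then give $u^n(t)\rightharpoonup u(t)$
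in $H^k$ and
$\nabla\cdot(u^n\otimes u^n)(t)\rightharpoonup\nabla\cdot(u\otimes u)(t)$ in
$L^2$. Since $P_n\to\mathbb P$ strongly on $L^2$, we may pass to the weak
limit in the time-integrated form of \eqref{approx}. We find
\[
\partial_tu+\nu\Lambda_1^{2s}u+\mathbb P(u\cdot\nabla u)=0,\qquad
\nabla\cdot u=0,\qquad u(0)=u_0,
\]
which is \eqref{INS}. The limit is bounded in $H^k$ and Lipschitz in time
with values in $L^2$, hence weakly continuous in $H^k$. For fixed $t$, the
functionals $E$ and $D$ are weakly lower semicontinuous on $L^2$, as one sees
by truncating their weights. So \eqref{uniform} and Fatou's lemma give
\eqref{goal}, and with it \eqref{stab} and \eqref{decay}.

\smallskip
\noindent\textbf{Continuity and uniqueness:}
We test the equation with $A_R^2u$. By Lemmas \ref{lem:comm} and
\ref{lem:high},
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|A_Ru\|_{L^2}^2\Big|
\lesssim D+L^{-\gamma}E\,D^{\frac12}\qquad\text{for a.e. }t.
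\]
The right-hand side is integrable in time and does not depend on $R$.
Integrating between two times and letting $R\to\infty$, we see that
$\|u(t)\|_{H^k}$ is continuous. Together with weak continuity, this gives
$u\in C([0,\infty);H^k)$. Finally, if $v$ is another solution in this class
with the same data, then
\[
\frac{\mathrm d}{\mathrm dt}\|u-v\|_{L^2}^2
\le2\|\nabla u\|_{L^\infty}\|u-v\|_{L^2}^2,
\]
and $v=u$ by Gr\"onwall's inequality. Theorem \ref{thm1.1} is proved.
\qed

\begin{thebibliography}{99}

\bibitem{AB}
R. Arbon and J. Bedrossian,
Quantitative hydrodynamic stability for Couette flow on unbounded domains
with Navier boundary conditions,
\textit{arXiv:2404.02412}.

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin and R. Danchin,
\textit{Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren der mathematischen Wissenschaften, \textbf{343},
Springer, Heidelberg, 2011.

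\bibitem{CJ}
K. Choi and I.-J. Jeong,
Infinite growth in vorticity gradient of compactly supported planar vorticity
near Lamb dipole,
\textit{Nonlinear Anal. Real World Appl.}, \textbf{65} (2022), 103470.

\bibitem{DWXZ}
B. Q. Dong, J. Wu, X. Xu and N. Zhu,
Stability and exponential decay for the 2D anisotropic Navier--Stokes
equations with horizontal dissipation,
\textit{J. Math. Fluid Mech.}, \textbf{23} (2021), Paper No. 100.

\bibitem{GW}
Y. Guo and Y. Wang,
Decay of dissipative equations and negative Sobolev spaces,
\textit{Comm. Partial Differential Equations}, \textbf{37} (2012),
2165--2208.

\bibitem{JWY}
R. H. Ji, J. Wu and W. Yang,
Stability and optimal decay for the 3D Navier--Stokes equations with
horizontal dissipation,
\textit{J. Differential Equations}, \textbf{290} (2021), 57--77.

\bibitem{KP}
T. Kato and G. Ponce,
Commutator estimates and the Euler and Navier--Stokes equations,
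\textit{Comm. Pure Appl. Math.}, \textbf{41} (1988), 891--907.

\bibitem{KS}
A. Kiselev and V. \v{S}ver\'ak,
Small scale creation for solutions of the incompressible two-dimensional
Euler equation,
\textit{Ann. of Math.}, \textbf{180} (2014), 1205--1220.

\bibitem{LLZ}
H. Li, N. Liu and W. Zhao,
Stability threshold of the two-dimensional Couette flow in the whole plane,
\textit{arXiv:2501.10818}.

\bibitem{PZ}
M. Paicu and N. Zhu,
Stability for the Navier--Stokes and incompressible porous media equations
with only vertical dissipation on $\R^2$,
\textit{arXiv:2611.23937}.

\bibitem{S}
M. E. Schonbek,
$L^2$ decay for weak solutions of the Navier--Stokes equations,
\textit{Arch. Ration. Mech. Anal.}, \textbf{88} (1985), 209--222.

\bibitem{SWZ}
C. Y. Shen, D. Wu and Y. Zhu,
Global stability and decay for the 2D anisotropic Navier--Stokes equations
with fractional horizontal dissipation,
\textit{arXiv:2611.03224}.

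\bibitem{T}
T. Tao,
Multilinear weighted convolution of $L^2$ functions, and applications to
nonlinear dispersive equations,
\textit{Amer. J. Math.}, \textbf{123} (2001), 839--908.

\bibitem{WWZ}
Z. B. Wang, J. Wu and N. Zhu,
Stability and decay for the 2D anisotropic Navier--Stokes equations with
fractional horizontal dissipation on $\R^2$,
\textit{arXiv:2601.16110}.

\bibitem{W}
M. Wiegner,
Decay results for weak solutions of the Navier--Stokes equations on $\R^n$,
\textit{J. London Math. Soc.}, \textbf{35} (1987), 303--313.

\bibitem{XZ}
L. Xu and P. Zhang,
Enhanced dissipation for the third component of 3D anisotropic
Navier--Stokes equations,
\textit{arXiv:2107.06453}.

\end{thebibliography}
\end{document}
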